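# Optimal Trace and Norm Estimation from Tensor–Vector Products

Claude

*Autonomous unpublished manuscript*

## Abstract

Hutch++ estimates the trace of a matrix to error $\varepsilon$ times its nuclear norm from $O(1/\varepsilon)$ matrix–vector products, whereas plain sampling needs order $1/\varepsilon^2$. Verma, Pratap, and Kang asked for an analogue for order-$d$ tensors accessed through tensor–vector products. We answer their question. Our algorithm estimates the trace and the diagonal of any tensor to this accuracy with $O(1/\varepsilon)$ products, independently of both the dimension and the order, and we prove a matching lower bound.

For fixed $d$, we also determine the complexity of three related problems. Estimating the full contraction of a moment tensor to relative error $\varepsilon$ takes $\Theta(1/\varepsilon)$ products. Approximating a tensor in spectral norm, to error $\varepsilon$ times its Frobenius norm, takes $\Theta(1/\varepsilon^2)$. Estimating the Frobenius norm to relative error $\varepsilon$ takes $\Theta(\varepsilon^{-2+2/d})$. All lower bounds hold against adaptive algorithms.

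## 1 Introduction

How many times must we multiply a tensor by vectors to learn its trace or its norm? Derivative tensors and moment tensors are usually too large to write down, yet they are cheap to contract with vectors [ACG20, CSX26]. Their traces include high-order differential operators [HSKK24], and norms are needed to check the quality of tensor approximations [CSX26].

Formally, let $T\in(\mathbb R^n)^{\otimes d}$ be unknown. A *tensor–vector product* contracts $T$ with vectors of our choice in all modes but one and returns the resulting vector, such as $T[x_1,\dots,x_{d-1},\cdot]$. We wish to estimate
$$
\operatorname{diag}T=(T_{i\cdots i})_{i\in[n]},\qquad \operatorname{tr}T=\sum_{i}T_{i\cdots i}.
$$
Both can be computed exactly with $n$ products. We want a bound that does not grow with $n$.

For matrices, Hutchinson's estimator [Hut89] uses $O(1/\varepsilon^2)$ products, and Hutch++ [MMMW21] reduces this to $O(1/\varepsilon)$. Verma, Pratap, and Kang [VPK25] extended Hutchinson's estimator to tensors. They left open whether its query bound can be tightened, and whether tensor structure can be exploited as in Hutch++ and its diagonal counterpart Diag++ [BN22].

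> We show that $\Theta(1/\varepsilon)$ tensor–vector products are necessary and sufficient to estimate the trace and the diagonal of a tensor of any order to error $\varepsilon$ times its nuclear norm.

### 1.1 Our Contributions

The *nuclear norm* $\|T\|_*$ is the least value of $\sum_j|\lambda_j|$ over decompositions $T=\sum_j\lambda_j\,u_{j1}\otimes\cdots\otimes u_{jd}$ with unit vectors. For matrices, this is the norm that governs the error of Hutch++.

Hutch++ suggests two other tensor problems. The first concerns the *full trace* of a symmetric tensor of even order,
$$
\operatorname{ftr}T=\sum_{i_1,\dots,i_{d/2}}T_{i_1i_1\cdots i_{d/2}i_{d/2}}.
$$
For a derivative tensor, this is an iterated Laplacian. Positive semidefinite matrices generalize here in two ways: to *moment tensors* $T=\mathbb E\,v^{\otimes d}$, and to *nonnegative forms*, for which $T[x,\dots,x]\ge0$. The second problem is to estimate $\|T\|_F^2$, which for a matrix equals $\operatorname{tr}(T^\top T)$.

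**Theorem 1.1** (Informal; see Theorems 5.1, 5.4, 6.1, 6.4, 7.1, and 7.3). *For $d\ge3$, small $\varepsilon$, and large $n$, the number of tensor–vector products needed to succeed with probability $0.9$ is as follows.*

| Target | Error | Earlier bound | This paper |
|---|---|---|---|
| $\operatorname{tr}T$, or $\operatorname{diag}T$ in $\ell_2$ | $\varepsilon\Vert T\Vert_*$ | $O(\varepsilon^{-2})$ [VPK25] | $\Theta(\varepsilon^{-1})$ |
| $\operatorname{ftr}T$, moment tensors | relative $\varepsilon$ | $O_d(\varepsilon^{-2})$, by sampling | $\Theta_d(\varepsilon^{-1})$ |
| $\operatorname{ftr}T$, nonnegative forms | relative $\varepsilon$ | $O_d(\varepsilon^{-2})$, by sampling | $\Theta_d(\varepsilon^{-2})$ |
| $T$ in spectral norm | $\varepsilon\Vert T\Vert_F$ | see Section 1.2 | $\Theta_d(\varepsilon^{-2})$ |
| $\Vert T\Vert_F^2$ | relative $\varepsilon$ | $O_d(\varepsilon^{-2})$ [CSX26] | $\Theta_d(\varepsilon^{-2+2/d})$ |

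We also show that estimating the trace to error $\varepsilon\|T\|_F$ requires $\Omega(\varepsilon^{-2})$ products. Thus the estimator of [VPK25] has the optimal rate when error is measured by the Frobenius norm.

The algorithms for the first and last rows run in polynomial time. Those for the second and fourth rows search over nets of exponential size, and we bound only their query complexity. We do not optimize the dependence on the failure probability, nor on $d$ outside the first row.

**Technical Contributions.** Each new upper bound removes a different obstacle. For the trace, we show that a random partition of the coordinates can replace low-rank approximation once $d\ge3$. For the full trace, we recover a tensor in spectral norm without computing its Tucker core. For the Frobenius norm, we arrange random vectors in grids so that one product supplies many samples.

### 1.2 Related Works

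**Matrix Estimators.** Sampling estimators for the trace and diagonal appear in [Hut89, BKS07], and variance-reduced versions in [MMMW21, BN22]. The rate $1/\varepsilon$ is optimal for the trace [JPWZ21]. If only quadratic forms can be queried, $\Omega(\varepsilon^{-2})$ queries are needed [WWZ14]. In contrast, our trace estimator for $d\ge3$ needs only scalar queries. It combines stochastic probing [FRS23] with Neyman allocation [Ney34].

**Tensor Estimators.** The closest works are [VPK25] for the trace and diagonal and [CSX26] for the Frobenius norm. Both average independent samples. A related line of work multiplies a large matrix by tensor-structured vectors [BK21, MA23, BKO26], which is a different oracle.

Liaw, Mehta, Velegkas, and Zhou [LMVZ26] estimate diagonal entries of Taylor tensors in the maximum norm. We use two techniques from their work. One is to leave a mode of a sketch open, so that the variances along that mode sum to a squared Frobenius norm. The other is to estimate variance proxies first and spend further queries where they are large. Their entrywise guarantee does not give a dimension-free bound for the trace.

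**Tensor Approximation.** Alger, Chen, and Ghattas [ACG20] build tensor trains from tensor–vector products using randomized range finders [HMT11]. Spectral approximation to error $\varepsilon\|T\|_F$ was studied for explicitly given tensors in [FKKV05]. We know of no earlier $O_d(\varepsilon^{-2})$ query bound for arbitrary tensors.

**Multi-Index Sampling.** Our norm estimator applies the sparse-grid and multi-index method [BG04, HNT16] to product-form averages [KCJ21]. For $d=2$, it uses the same cancellation as the debiasing protocol of [GMRSW25].

## 2 Technical Overview

### 2.1 Sampling and Deflation

The estimator of [VPK25] contracts $T$ with random sign vectors. Its variance is comparable to the squared norm of the off-diagonal part of $T$, so $m$ samples give error $O(\|T\|_F/\sqrt m)$.

Hutch++ first subtracts an approximation of rank $m$. The direct tensor analogue finds an $m$-dimensional subspace in each mode and then computes the restriction of $T$ to these subspaces. Reading this core takes $m^{d-1}$ products, which cancels the gain already at $d=3$.

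### 2.2 Our Approach

**Random Buckets.** Hash the coordinates into $m$ buckets and estimate the trace of each bucket separately. Let $V_B$ be the squared norm of the off-diagonal entries inside bucket $B$. If we divide $O(m)$ samples in proportion to $\sqrt{V_B}$, the error is $O(\sum_B\sqrt{V_B}/\sqrt m)$.

For example, let $T=u^{\otimes d}$ for a flat unit vector $u$. Then $\sum_B\sqrt{V_B}\approx m^{1-d/2}$. This gives no gain for matrices, but it gives error $O(1/m)$ for $d\ge3$.

The difficulty is that the samples have heavy tails when $d$ is large, so sample variances are unreliable. We show that extra samples are needed only for entries whose indices agree in all positions but one. A directional derivative detects these entries through a Gaussian polynomial of degree three, whatever the order of $T$.

**Spectral Bands.** To approximate $T$ in spectral norm, we split $\mathbb R^n$ into bands of dimension $2^b$, using the eigenvalues $\lambda_j$ of a covariance estimate for the responses. A union bound over band $b$ costs a factor $2^b$, while the variance in that band is $O_d(\lambda_{2^b})$. The products $2^b\lambda_{2^b}$ sum to $O_d(\|T\|_F^2)$. Hence one set of $O_d(\varepsilon^{-2})$ samples serves every band.

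**Grids of Samples.** With $k$ Gaussian vectors in each mode, $k^{d-1}$ products yield all $k^d$ contractions. Independent samples would give relative error $k^{-d/2}$ for $\|T\|_F^2$. These samples are correlated, but a signed combination of grids of different shapes attains the same error.

### 2.3 Query Complexity Lower Bounds

Our hard instances are built from a Gaussian matrix or tensor. After a limited number of queries, a constant fraction of it is still an independent Gaussian. In each case, we show that this remaining part moves the target by more than the permitted error. The conditioning argument follows [SER18, JPWZ21].

## 3 Preliminaries

### 3.1 Notation

We write $\circ$ for the entrywise product and $1_B$ for the indicator vector of $B$. The letters $C,c$ denote positive absolute constants, and $C_d,c_d$ denote positive constants depending only on $d$. Their values may change between occurrences. Gaussian vectors are standard unless stated otherwise.

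**Tensor Norms.** The spectral norm $\|T\|_{\rm op}$ is the maximum of $|T[u_1,\dots,u_d]|$ over unit vectors. We have
$$
\|T\|_F\le\|T\|_*,\qquad \|T\|_F^2\le\|T\|_{\rm op}\|T\|_*. \tag{1}
$$
A seminorm that is at most $a$ on unit rank-one tensors is at most $a\|T\|_*$ on every $T$.

**Index Tuples.** For $d\ge3$, each off-diagonal tuple $\mathbf i\in[n]^d$ is of exactly one of three kinds.

- It is *near-diagonal* if one value, its *center*, occurs $d-1$ times.
- It is *balanced* if it has exactly two values, each occurring at least twice.
- It is *spread* if it has at least three values.

**Hermite Tensors.** Let $H_k(x)=(-1)^ke^{\|x\|^2/2}D^ke^{-\|x\|^2/2}$. For a polynomial $f$ and a Gaussian vector $g$, define the symmetric tensors
$$
A_k(f)=\tfrac1{k!}\mathbb E\,D^kf(g)=\tfrac1{k!}\mathbb E[f(g)H_k(g)].
$$
Then $f=\sum_k\langle A_k(f),H_k\rangle$, and $\mathbb E\,H_k(g)[w_1,\dots,w_k]^2\le k!$ for unit vectors $w_j$ [Jan97]. Moreover,
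$$
\sigma(f)^2:=\mathbb E\|\nabla f(g)\|^2=\sum_{k\ge1}k\cdot k!\,\|A_k(f)\|_F^2\ \ge\ \operatorname{Var}f(g). \tag{2}
$$

### 3.2 Queries and Computation

We use exact real arithmetic. A *product* may leave any one mode open, as in [ACG20]. The choice of mode is immaterial for symmetric tensors. An *evaluation* returns the scalar $T[x_1,\dots,x_d]$ and can be simulated by one product.

## 4 The Toolkit

This section collects moment bounds, two consequences of a small nuclear norm, estimation subroutines, and the conditioning facts for our lower bounds.

### 4.1 Gaussian Moments

**Proposition 4.1** (Hypercontractivity; [Jan97, Theorem 5.10]). *If $f$ is a polynomial of degree at most $d$, then $\mathbb Ef(g)^4\le9^d(\mathbb Ef(g)^2)^2$.*

**Lemma 4.2** (Negative Moment). *Let $X\ne0$ be an order-three tensor. Let $L,L'$ be independent copies of $X[g_1,g_2,g_3]$, where the $g_j$ are independent Gaussian vectors. Then $\mathbb E(|L|+|L'|)^{-1}\le32/\|X\|_F$.*

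*Proof.* For a matrix $M\neq0$, the ratio $\|Mg\|^2/\|M\|_F^2$ is a convex combination of squared standard normals. A standard normal $\xi$ has $\mathbb E|\xi|^{-1/2}\le2$, so convexity of $t^{-1/4}$ gives $\mathbb E\|Mg\|^{-1/2}\le2\|M\|_F^{-1/2}$. Applying this once per mode gives $\mathbb E|L|^{-1/2}\le8\|X\|_F^{-1/2}$. Finally, $|L|+|L'|\ge2|LL'|^{1/2}$. ∎

### 4.2 Consequences of a Small Nuclear Norm

For a pair of modes $\pi=\{p,q\}$ and $B\subseteq[n]$, let $T^\pi_B$ be the restriction of $T$ to tuples with $i_p,i_q\in B$. Let $b_{ij}$ be the $\ell_2$ norm of the entries of $T$ at balanced tuples with values $\{i,j\}$.

**Lemma 4.3** (Summable Blocks). *Let $d\ge3$.*

1. *For every pair $\pi$ and partition $\mathcal B$ of $[n]$, we have $\sum_{B\in\mathcal B}\|T_B^\pi\|_F\le\|T\|_*$.*
2. *We have $\sum_{i<j}b_{ij}\le6\|T\|_*$.*

*Proof.* Both sums are seminorms, so we may take $T=u_1\otimes\cdots\otimes u_d$ with unit vectors. The first sum is $\sum_B\|u_p\circ1_B\|\,\|u_q\circ1_B\|\le1$, by Cauchy–Schwarz.

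For the second, choose a pair $\{p,q\}\subset\{1,2,3\}$ uniformly. Assign each other mode to $S_1$ or $S_2$ by a fair coin. For $i\neq j$, say that a tuple has *type* $(i,j)$ if $i_p=i_q=i$, all its values lie in $\{i,j\}$, and $j$ occurs in both $S_1$ and $S_2$. Let $\Pi_{ij}$ be the coordinate projection onto these tuples.

A balanced tuple with values $\{i,j\}$ agrees at two of its first three positions, and its other value occurs at least twice. It therefore has type $(i,j)$ or $(j,i)$ with probability at least $1/6$. By Jensen's inequality,
$$
b_{ij}/6\le\|\mathbb E(\Pi_{ij}+\Pi_{ji})T\|_F\le\mathbb E\|\Pi_{ij}T\|_F+\mathbb E\|\Pi_{ji}T\|_F.
$$
Now $\|\Pi_{ij}T\|_F=|u_p(i)u_q(i)|\,\mu_{ij}^{(1)}\mu_{ij}^{(2)}$. Here $\mu^{(t)}_{ij}$ is the norm of the entries of $\bigotimes_{r\in S_t}u_r$ whose indices lie in $\{i,j\}$ and include $j$. For fixed $i$, these sets of entries are disjoint, so $\sum_{j\ne i}(\mu^{(t)}_{ij})^2\le1$. Cauchy–Schwarz over $j$ and then over $i$ gives $\sum_{i\ne j}\|\Pi_{ij}T\|_F\le1$. ∎

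### 4.3 Mean and Covariance Estimation

**Proposition 4.4** (Median of Means; [LM19, Theorem 2]). *Split i.i.d. samples of variance at most $v$ into $R$ groups of size $s$. With probability at least $1-e^{-R/8}$, the median of the group means is within $2\sqrt{v/s}$ of the true mean.*

The next lemma is an instance of Mendelson's small-ball method [Men15].

**Lemma 4.5** (Covariance Domination). *Let $f$ have degree at most $d$ and $\sigma=\sigma(f)>0$. Put $y=\nabla f(g)$ and $\Sigma=\mathbb Eyy^\top$. For $m\ge1$ and $\delta\in(0,1)$, let $\widehat\Sigma$ be the average of $yy^\top$ over $N\ge C_dm/\delta^2$ independent samples. With probability at least $1-\delta$,*
$$
\operatorname{tr}\widehat\Sigma\le2\sigma^2
\qquad\text{and}\qquad
\Sigma\preceq M:=16\cdot9^d\Big(\widehat\Sigma+\frac{\operatorname{tr}\widehat\Sigma}{m}I\Big).
$$

*Proof.* Proposition 4.1 and Minkowski's inequality give $\mathbb E\|y\|^4\le9^d\sigma^4$. By Chebyshev's inequality, $\operatorname{tr}\widehat\Sigma\in[\sigma^2/2,2\sigma^2]$ except with probability $\delta/2$.

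Let $\mathcal U=\{u:u^\top\Sigma u=1,\ \|u\|^2\le m/\sigma^2\}$ and $\psi(t)=\min\{t^2,1\}$. For $u\in\mathcal U$, the Paley–Zygmund inequality gives $\mathbb E\psi(\langle y,u\rangle)\ge9^{-d}/8$. The function $\psi$ is $2$-Lipschitz and vanishes at zero. Symmetrization and the contraction principle [LT91, Theorem 4.12] thus give, for independent signs $s_j$,
$$
\mathbb E\sup_{u\in\mathcal U}\Big|\frac1N\sum_j\psi(\langle y_j,u\rangle)-\mathbb E\psi(\langle y,u\rangle)\Big|
\le8\,\mathbb E\sup_{u\in\mathcal U}\Big|\Big\langle\frac1N\sum_js_jy_j,u\Big\rangle\Big|\le8\sqrt{\frac mN}.
$$
By Markov's inequality, $u^\top\widehat\Sigma u\ge9^{-d}/16$ on all of $\mathcal U$ except with probability $\delta/2$. This proves $u^\top\Sigma u\le u^\top Mu$ for multiples of vectors in $\mathcal U$. Every other $u$ has $u^\top\Sigma u\le\sigma^2\|u\|^2/m\le u^\top Mu$. ∎

### 4.4 Adaptive Gaussian Queries

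The following standard fact is proved by orthonormalizing the queries in the order they are made; see [SER18, JPWZ21] for matrix versions. The *transcript* of an algorithm consists of its internal randomness and its responses.

**Proposition 4.6** (Gaussian Conditioning). *Suppose an algorithm adaptively observes a bounded number of linear functionals of a Gaussian vector. Given the transcript, the component in their span is determined, and the orthogonal component is standard Gaussian on the orthogonal complement.*

A *two-sided query* to a matrix $G$ at $x$ returns $Gx$ and $G^\top x$.

**Lemma 4.7** (Unobserved Block). *Let $G$ be an $n\times n$ matrix with independent standard normal entries. Condition on the transcript of at most $n/2$ two-sided queries. Then $G$ has the law of $G_0+PG'P$, where $G_0$ is fixed, $P$ is a fixed orthogonal projector of rank $\rho\ge n/2$, and $G'$ has independent standard normal entries.*

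*Moreover, for any $\widehat G$ determined by the transcript, with probability $1-O(1/n)$,*
$$
\|\operatorname{diag}(G-\widehat G)\|^2\ge n/8,\qquad\|G-\widehat G\|_{\rm op}^2\ge n/4,\qquad\|G-\widehat G\|_F^2\ge n^2/8.
$$

*Proof.* Let $P$ project onto the orthogonal complement of the query vectors. The matrices orthogonal to all observed functionals are those of the form $PXP$. Proposition 4.6 gives the first claim.

Let $Z$ be a centered Gaussian vector whose covariance is at most $I$ and has trace $\tau$. By Anderson's inequality [And55], a ball of given radius has the largest probability when centered at zero. Since $\operatorname{Var}\|Z\|^2\le2\tau$, every fixed $z$ satisfies $\Pr(\|Z-z\|^2\le\tau/2)\le8/\tau$. Apply this to the following three vectors:

- $\operatorname{diag}(PG'P)$, for which $\tau=\sum_iP_{ii}^2\ge\rho^2/n$;
- $PG'u$ for a unit vector $u$ in the range of $P$, for which $\tau=\rho$;
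- $PG'P$ itself, for which $\tau=\rho^2$. ∎

## 5 Trace and Diagonal Estimation

### 5.1 Our Estimation Algorithm

**Theorem 5.1** (Trace and Diagonal). *Let $d\ge3$ and $m\ge1$ be integers. Algorithm 1 returns unbiased estimates $\widehat t$ and $\widehat D$ with the following guarantees.*

1. *It makes at most $14m$ products in two rounds, all with the last mode open, and uses $O(dnm)$ other operations. If only $\widehat t$ is wanted, every product can be replaced by an evaluation.*
2. *With probability at least $0.9$,*
$$
|\widehat t-\operatorname{tr}T|+\|\widehat D-\operatorname{diag}T\|\le C\min\Big\{\frac{\|T\|_*}{m},\frac{\|T\|_F}{\sqrt m}\Big\}.
$$

**Algorithm Description.** The first round assigns each bucket a weight $W_B$. It does so by slightly extending the query vectors outside the bucket and measuring the change in the response. The second round runs the estimator of [VPK25] on each bucket, with more samples for heavier buckets.

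**Algorithm 1** (Trace and Diagonal Estimation).

1. Place each $i\in[n]$ independently in a uniformly random bucket $B(i)$, out of $m$ buckets. Draw independent uniform sign vectors $s_1,\dots,s_d$.
2. For each bucket $B$ and each pair $\pi\subset\{1,2,3\}$, do the following twice. Draw fresh Gaussian vectors $g_1,\dots,g_d$, and let
$$
x_r(z)=\begin{cases}g_r\circ1_B,&r\in\pi,\\ s_r\circ1_B+z\,g_r\circ1_{[n]\setminus B},&r\notin\pi.\end{cases}
$$
With $F(z)=T[x_1(z),\dots,x_d(z)]$, compute $Y=m\,(F(1/m)-F(0))$.
3. Let $W_B$ be the sum of the six values $|Y|$ for bucket $B$, and let $W=\sum_BW_B$. Set $k_B=1+\lfloor mW_B/W\rfloor$, with $0/0=0$.
4. For each $B$, average $k_B$ independent copies of
$$
\zeta_1\circ\cdots\circ\zeta_{d-1}\circ T[\zeta_1,\dots,\zeta_{d-1},\cdot],
$$
where the $\zeta_r$ have independent uniform signs on $B$ and vanish elsewhere.
5. Return the sum $\widehat D$ of these averages, and $\widehat t=\sum_i\widehat D_i$.

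Let $V_B$ be the sum of $T_{\mathbf i}^2$ over off-diagonal $\mathbf i\in B^d$, and put $V=\sum_BV_B/k_B$.

**Lemma 5.2** (Sampling Error; cf. [VPK25]). *Conditional on Steps 1–3, the estimates are unbiased, $\mathbb E\|\widehat D-\operatorname{diag}T\|^2=V$, and $\mathbb E(\widehat t-\operatorname{tr}T)^2\le2V$.*

*Proof.* One sample for bucket $B$ equals $\sum_{\mathbf i\in B^d}T_{\mathbf i}\chi_{\mathbf i}e_{i_d}$, where $\chi_{\mathbf i}=\prod_{r<d}\zeta_r(i_r)\zeta_r(i_d)$. Diagonal tuples have $\chi_{\mathbf i}=1$.

For an off-diagonal tuple, $\chi_{\mathbf i}$ is a nonconstant sign monomial. It records the symmetric differences $\{i_r\}\triangle\{i_d\}$ for all $r<d$. These sets, together with $i_d$, determine the tuple, and any nonempty one leaves two choices for $i_d$. Hence at most two off-diagonal tuples share a monomial, and they have different last indices. The claims follow because distinct monomials are orthonormal and the samples are independent. ∎

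The main step is to show that the weights make $V$ small.

**Lemma 5.3** (Allocation). *With probability at least $0.97$, we have $V\le C\|T\|_*^2/m^2$.*

*Proof.* Scale so that $\|T\|_*=1$. We will bound the expectations of ten nonnegative random variables: two in (3), three each in (6) and (7), and two in (8). By Markov's inequality, with probability at least $0.97$ each is at most $400$ times its bound. We draw our conclusions on this event.

*Sample Counts.* Fix the buckets and one trial of Step 2. Write $F(z)=\sum_tz^tF_t$, where $F_t$ collects the tuples of $T_B^\pi$ with exactly $t$ positions outside $B$. Distinct tuples carry orthonormal monomials in the signs and Gaussians, and $Y=\sum_{t\ge1}m^{1-t}F_t$. Therefore
$$
\mathbb EY^2\le\|T_B^\pi\|_F^2,\qquad\mathbb E(Y-F_1)^2\le\|T_B^\pi\|_F^2/m^2.
$$
Define $U_B$ like $W_B$, with each $Y$ replaced by its $F_1$. Lemma 4.3(1) gives
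$$
\mathbb EW\le6,\qquad\mathbb E\sum_B|W_B-U_B|\le6/m. \tag{3}
$$
Since $k_B\ge1$ and $Wk_B\ge mW_B$, on our event
$$
mU_B\le mW_B+C\le Wk_B+C\le2Ck_B. \tag{4}
$$

*Near-Diagonal Tuples.* Such a tuple has its center at both positions of some pair $\pi=\{p,q\}\subset\{1,2,3\}$. It suffices to treat each of the three pairs separately, so fix one.

Let $\alpha_i$ be the norm of the near-diagonal entries with $i_p=i_q=i$. Let $\beta_i$ be the norm of those among them that lie inside $B(i)^d$. Their contribution to $V$ is $\sum_i\beta_i^2/k_{B(i)}$, and we may ignore indices with $\alpha_i=0$. We have
$$
\mathbb E\beta_i^2=\alpha_i^2/m,\qquad\sum_i\alpha_i\le\sum_i\|T^\pi_{\{i\}}\|_F\le1.
$$

Fix $i$ and let $B=B(i)$. Given the buckets and signs, $F_1$ is a trilinear form in $g_p$, $g_q$, and the concatenation of the other $g_r$. For $r\notin\pi$, the coefficient of $g_p(i)g_q(i)g_r(j)$ is
$$
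v_i(r,j)=\mathbf 1[j\notin B]\sum_{\mathbf i}T_{\mathbf i}\prod_{t\notin\pi\cup\{r\}}s_t(i_t).
$$
The sum is over tuples with $i_p=i_q=i$, $i_r=j$, and all other indices in $B$. We compare $v_i$ with the vector
$$
w_i(r,j)=\mathbf 1[j\ne i]\;T_{i\cdots j\cdots i}\prod_{t\notin\pi\cup\{r\}}s_t(i),
$$
where $j$ is in position $r$. Note that $\|w_i\|=\alpha_i$.

Averaged over the signs, $\|v_i-w_i\|^2$ is the sum of $T_{\mathbf i}^2$ over two classes of tuples with $i_p=i_q=i$:

- near-diagonal tuples inside $B^d$;
- tuples that differ from $i$ in at least two positions and have exactly one position outside $B$.

A fixed tuple is in the first class with probability at most $1/m$. For the second class, fix two positions that differ from $i$. At least one of their values must fall in $B$, which has probability at most $2/m$. Hence
$$
\mathbb E\|v_i-w_i\|^2\le2\|T^\pi_{\{i\}}\|_F^2/m. \tag{5}
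$$

Call $i$ *visible* if $\|v_i\|\ge\alpha_i/2$. Visibility and $\beta_i$ depend only on the buckets and signs. Given these, Lemma 4.2 shows that a visible $i$ has $\mathbb E[1/U_{B(i)}]\le64/\alpha_i$. Therefore
$$
\mathbb E\sum_{i\text{ visible}}\frac{\beta_i^2}{U_{B(i)}}\le\frac{64}m\sum_i\alpha_i\le\frac{64}m. \tag{6}
$$
By (4), the visible indices contribute $O(1/m^2)$ to $V$.

If $i$ is not visible, then $\|v_i-w_i\|>\alpha_i/2$. Cauchy–Schwarz and (5) give
$$
\mathbb E\sum_{i\text{ not visible}}\beta_i\le\sum_i\frac2{\alpha_i}\mathbb E\big[\beta_i\|v_i-w_i\|\big]\le\frac{2\sqrt2}m\sum_i\|T^\pi_{\{i\}}\|_F\le\frac{2\sqrt2}m. \tag{7}
$$
Since $k_B\ge1$, these indices contribute at most the square of the sum of their $\beta_i$, which is $O(1/m^2)$.

*Remaining Tuples.* Three distinct values share a bucket with probability $1/m^2$. Together with Lemma 4.3(2), this gives
$$
\mathbb E\sum_{\substack{i<j\\B(i)=B(j)}}b_{ij}\le\frac6m,\qquad
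\mathbb E\sum_B\sum_{\text{spread }\mathbf i\in B^d}T_{\mathbf i}^2\le\frac1{m^2}. \tag{8}
$$
Balanced tuples contribute at most the square of the first sum, and spread tuples contribute at most the second sum. Both contributions are $O(1/m^2)$. ∎

*Proof of Theorem 5.1.* Step 2 uses $12m$ evaluations, and Step 4 uses $\sum_Bk_B\le2m$ products. Each query takes $O(dn)$ operations to prepare and process. The coordinate sum of a sample in Step 4 is the single evaluation $T[\zeta_1,\dots,\zeta_{d-1},\zeta_1\circ\cdots\circ\zeta_{d-1}]$. This proves the first item.

An off-diagonal tuple lies in one bucket with probability at most $1/m$, so $\mathbb EV\le\|T\|_F^2/m$. By Markov's inequality and Lemma 5.3, with probability at least $0.94$,
$$
V\le C\min\{\|T\|_*^2/m^2,\ \|T\|_F^2/m\}.
$$
Lemma 5.2 and one more application of Markov's inequality prove the second item. ∎

### 5.2 Query Complexity Lower Bound

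In all lower bounds, we choose the dimension of the hard instance as a function of $\varepsilon$. Padding with zeros gives every larger dimension.

**Theorem 5.4** (Trace and Diagonal Lower Bound). *Let $d\ge2$, let $\varepsilon$ be sufficiently small, and let $n\ge\varepsilon^{-2}$. Consider an adaptive algorithm that estimates $\operatorname{tr}T$, or $\operatorname{diag}T$ in $\ell_2$, with success probability $2/3$ on every input. Error $\varepsilon\|T\|_*$ requires $\Omega(1/\varepsilon)$ products, and error $\varepsilon\|T\|_F$ requires $\Omega(1/\varepsilon^2)$.*

*Proof.* With $G$ as in Lemma 4.7, set $T_{i\cdots ij}=G_{ij}$ and let all other entries vanish. Opening the last mode returns $G^\top(x_1\circ\cdots\circ x_{d-1})$. Opening another mode returns a known entrywise multiple of $Gx_d$. Thus one two-sided query simulates one product.

With probability $1-o(1)$, we have $\|T\|_F\le2n$ and $\|T\|_*\le\sum_i\|G^\top e_i\|\le2n^{3/2}$. Take $n=\lfloor1/(20\varepsilon)\rfloor$ for the first claim and $n=\lfloor1/(20\varepsilon)^2\rfloor$ for the second. The permitted error is then at most $\sqrt n/10$.

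After $n/2$ products, $\operatorname{tr}T=\operatorname{tr}G$ is conditionally normal with variance $\rho\ge n/2$. Any estimate is within $\sqrt n/10$ of it with probability less than $0.12$. For the diagonal, Lemma 4.7 gives success probability $o(1)$. ∎

## 6 Tensor Approximation and the Full Trace

### 6.1 Our Approximation Algorithm

**Theorem 6.1** (Approximation and Full Trace). *Let $d\ge2$ and $\varepsilon\in(0,1)$. Each of the following can be computed with probability at least $0.9$ from non-adaptive products.*

1. *A tensor $\widehat T$ with $\|\widehat T-T\|_{\rm op}\le\varepsilon\|T\|_F$, using $O_d(\varepsilon^{-2})$ products.*
2. *A tensor $\widehat T$ with $\|\widehat T-T\|_F\le\varepsilon\|T\|_*$, using $O_d(\varepsilon^{-2})$ products.*
3. *For symmetric $T$ of even order, an estimate of $\operatorname{ftr}T$ with error at most $\varepsilon\|T\|_*$, using $O_d(\varepsilon^{-1})$ products.*

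A moment tensor satisfies $\|T\|_*\le\mathbb E\|v\|^d=\operatorname{ftr}T$, so the last item gives relative error $\varepsilon$ for these tensors.

We derive the theorem from a statement about polynomials. A *gradient sample* of $f$ is a pair $(g,\nabla f(g))$ with $g$ a fresh Gaussian vector.

**Lemma 6.2** (Hermite Tensors from Gradients). *Let $f$ have degree at most $d$, let $m=2^\ell$ for an integer $\ell\ge0$, and let $\delta\in(0,1)$. From $C_dm/\delta^2$ gradient samples, we can compute symmetric tensors $\widehat A_1,\dots,\widehat A_d$ and a number $\eta$ such that, with probability at least $1-\delta$,*
$$
\max_{1\le k\le d}\|\widehat A_k-A_k(f)\|_{\rm op}\le\eta\le C_d\,\sigma(f)/\sqrt m.
$$

*Proof.* Write $A_k=A_k(f)$ and $\sigma=\sigma(f)$. If $\sigma=0$, all sampled gradients vanish and we return zeros. Otherwise this happens with probability zero, and we proceed as follows.

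*Bands.* Compute $M$ from Lemma 4.5 with failure probability $\delta/2$, and condition on success. Let $\lambda_1\ge\lambda_2\ge\cdots$ be its eigenvalues, with $\lambda_j=0$ for $j>n$. For $0\le b<\ell$, let $E_b$ be spanned by the eigenvectors with indices in $[2^b,2^{b+1})$. Let $E_\ell$ be spanned by the remaining ones. Write $E_{\le b}=E_0\oplus\cdots\oplus E_b$, and skip empty bands.

Set $\eta_b=2\cdot3^d\sqrt{2^b\lambda_{2^b}/m}$. Since the eigenvalues decrease, $\sum_{b\le\ell}2^b\lambda_{2^b}\le2\sum_{j\le m}\lambda_j\le C_d\sigma^2$. Hence
$$
\sum_{b=0}^{\ell}\eta_b^2\le C_d\sigma^2/m. \tag{9}
$$

For a symmetric tensor $X$ of order $k\le d$, define
$$
\|X\|_{(b)}=\max\big\{|X[u,w_2,\dots,w_k]|:\ u\in E_b,\ w_j\in E_{\le b}\text{ unit vectors}\big\}.
$$
Given unit vectors $a_1,\dots,a_k$, split each into its components $a_p^{(b)}\in E_b$. Group the terms of $X[a_1,\dots,a_k]$ by the highest band that occurs and its first position:
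$$
X[a_1,\dots,a_k]=\sum_{p=1}^k\sum_{b=0}^\ell X\big[a_1^{(<b)},\dots,a_{p-1}^{(<b)},a_p^{(b)},a_{p+1}^{(\le b)},\dots,a_k^{(\le b)}\big].
$$
By symmetry, the $(p,b)$ term is at most $\|X\|_{(b)}\|a_p^{(b)}\|$ in absolute value. Cauchy–Schwarz over $b$ gives
$$
\|X\|_{\rm op}\le d\Big(\sum_b\|X\|_{(b)}^2\Big)^{1/2}. \tag{10}
$$

*One Contraction.* For unit vectors $u\in E_b$ and $w_2,\dots,w_k$, a fresh sample gives
$$
Z=\tfrac1{k!}\langle\nabla f(g),u\rangle\,H_{k-1}(g)[w_2,\dots,w_k].
$$
The definition of the Hermite tensors, applied to $\langle\nabla f,u\rangle$, shows that $\mathbb EZ=A_k[u,w_2,\dots,w_k]$. By Cauchy–Schwarz and Proposition 4.1,
$$
\mathbb EZ^2\le9^d\,u^\top\Sigma u\le9^d\lambda_{2^b}.
$$
In particular, $\|A_k\|_{(\ell)}\le\eta_\ell$, so the last band needs no samples.

*All Contractions.* For each $b<\ell$, take $\frac1{2d}$-nets of the unit spheres of $E_b$ and $E_{\le b}$. Each has at most $(4d+1)^{2^{b+1}}$ points [Ver18, Corollary 4.2.13]. Over all $k\le d$, there are at most $\exp(C_d2^b)$ tuples $(u,w_2,\dots,w_k)$ of net points.

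Estimate $\mathbb EZ$ at each tuple by Proposition 4.4, with $\lceil C'_d2^b/\delta\rceil$ groups of size $m/2^b$. The same $O_d(m/\delta)$ fresh samples can be used for every tuple and band. For $C_d'$ large enough, the failure probabilities sum to at most $\delta/2$. On success, every estimate in band $b$ has error at most $\eta_b$.

*Reconstruction.* Let $\widehat A_k$ be any symmetric tensor that matches the estimates in each band $b<\ell$ to within $\eta_b$ and has $\|\widehat A_k\|_{(\ell)}\le\eta_\ell$. One exists, because $A_k$ qualifies.

The difference $X=\widehat A_k-A_k$ is at most $2\eta_b$ in absolute value on the net tuples of band $b$. Replacing the arguments by net points one at a time gives $\|X\|_{(b)}\le2\eta_b+\frac12\|X\|_{(b)}$. Thus $\|X\|_{(b)}\le4\eta_b$ for $b<\ell$, and also $\|X\|_{(\ell)}\le2\eta_\ell$. By (9) and (10), we may return $\eta=4d(\sum_b\eta_b^2)^{1/2}$. ∎

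Applying this lemma to successive residuals gives a substitute for the deflation step of Hutch++.

**Lemma 6.3** (Deflation). *Let $f$ have degree at most $d$, and put $\nu=\sum_{k\ge1}\|A_k(f)\|_*$. For $m\ge1$, from $O_d(m)$ gradient samples we can compute a polynomial $\widehat f$ of Gaussian mean zero such that $\sigma(f-\widehat f)\le C_d\nu/\sqrt m$ with probability at least $0.95$.*

*Proof.* Let $J=\lceil\log_8m\rceil$ and $f_0=0$. At stage $t=0,\dots,J-1$, apply Lemma 6.2 to $f-f_t$ with fresh samples and parameters $8^t$ and $\delta_t=2^{t-J}/20$. The failure probabilities sum to at most $0.05$. The sample counts sum to $O_d(\sum_t8^t4^{J-t})=O_d(m)$.

Condition on success, and write $\sigma_t=\sigma(f-f_t)$. Adding back $A_k(f_t)$ gives an estimate of $A_k(f)$ with spectral error at most $\eta\le C_d\sigma_t8^{-t/2}$. Define $f_{t+1}$ to have mean zero, with $A_k(f_{t+1})$ a symmetric tensor of least nuclear norm within spectral distance $\eta$ of this estimate.

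Since $A_k(f)$ is a candidate, $A_k(f-f_{t+1})$ has nuclear norm at most $2\|A_k(f)\|_*$ and spectral norm at most $2\eta$. By (1) and (2),
$$
\sigma_{t+1}^2\le4d\cdot d!\,\eta\nu\le C_d\,\nu\,\sigma_t\,8^{-t/2}.
$$
Also $\sigma_0\le\sqrt{d\cdot d!}\,\nu$. With $K=\max\{8C_d,\sqrt{d\cdot d!}\}$, induction gives $\sigma_t\le K\nu8^{-t/2}$. Return $f_J$. ∎

*Proof of Theorem 6.1.* For the first two items, view $f(x_1,\dots,x_d)=T[x_1,\dots,x_d]$ as a polynomial on $\mathbb R^{dn}$. One gradient costs $d$ products, and $\sigma(f)^2=d\|T\|_F^2$.

We have $A_k(f)=0$ for $k<d$, and $A_d(f)$ is the symmetrization of a copy of $T$ placed in block $(1,\dots,d)$. Hence $\|A_d(f)\|_*\le\|T\|_*$, and that block of $d!\,A_d(f)$ equals $T$. Passing to a block increases neither the spectral norm nor the Frobenius norm. Item 1 follows from Lemma 6.2, and item 2 follows from Lemma 6.3 and (2).

For the third item, let $f(x)=T[x,\dots,x]$. One product gives both $f(x)$ and $\nabla f(x)$. Wick's formula gives $\mathbb Ef(g)=(d-1)!!\operatorname{ftr}T$. Moreover,
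$$
A_k(f)=\tbinom dk\,\mathbb E\,T[\cdot,\dots,\cdot,g,\dots,g],
$$
with $k$ open modes. Hölder's inequality on each rank-one term gives $\nu\le C_d\|T\|_*$.

Compute $\widehat f$ by Lemma 6.3, and average $f-\widehat f$ at $m$ fresh Gaussian points. This average has mean $\mathbb Ef(g)$. By (2), its variance is at most $\sigma(f-\widehat f)^2/m\le C_d\|T\|_*^2/m^2$. Chebyshev's inequality with $m=O_d(1/\varepsilon)$ completes the proof. ∎

### 6.2 Query Complexity Lower Bound

**Theorem 6.4** (Approximation and Full Trace Lower Bounds). *Fix $d\ge2$, let $\varepsilon$ be sufficiently small, and let $n\ge\varepsilon^{-2}$. The following hold for adaptive algorithms with success probability $2/3$.*

1. *The guarantees in items 1 and 2 of Theorem 6.1 each require $\Omega(\varepsilon^{-2})$ products.*
2. *For even $d$, estimating $\operatorname{ftr}T$ to relative error $\varepsilon$ on moment tensors requires $\Omega_d(\varepsilon^{-1})$ products.*
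3. *For even $d\ge4$, the same task on nonnegative forms requires $\Omega_d(\varepsilon^{-2})$ products.*

The proof is in Appendix A. Plain sampling matches the last bound. Indeed, for a polynomial $f\ge0$ of degree $d$, Hölder's inequality and Proposition 4.1 give $\mathbb Ef(g)^2\le9^d(\mathbb Ef(g))^2$.

## 7 Frobenius Norm Estimation

### 7.1 Our Estimation Algorithm

**Theorem 7.1** (Frobenius Norm). *Fix $d\ge2$ and let $\varepsilon\in(0,1)$. With probability at least $0.9$, we can estimate $\|T\|_F^2$ to relative error $\varepsilon$ from $O_d(\varepsilon^{-2+2/d})$ non-adaptive products, in time polynomial in $n$ and $1/\varepsilon$.*

**Algorithm Description.** For each mode $p$, let $g_{p,1},g_{p,2},\dots$ be independent Gaussian vectors. Let $\mu_\ell$ be the uniform distribution on $[2^\ell]$. Put $\omega_0=\mu_0$ and $\omega_\ell=\mu_\ell-\mu_{\ell-1}$ for $\ell\ge1$. For $l\in\mathbb Z_{\ge0}^d$, define
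$$
\Delta_l=\sum_{a_1,\dots,a_d}\Big(\prod_p\omega_{l_p}(a_p)\Big)\,T[g_{1,a_1},\dots,g_{d,a_d}]^2.
$$
Write $|l|=\sum_pl_p$ and $\gamma(l)=\max_pl_p-|l|/d$. For a parameter $L\ge0$, the algorithm returns
$$
\widehat S=\sum_{l\in\Lambda}\Delta_l,\qquad\Lambda=\{l:|l|\le L+\gamma(l)/2\}.
$$
The term $\gamma(l)/2$ admits extra elongated grids. They are cheap to evaluate, and including them avoids logarithmic factors.

**Lemma 7.2** (Mixed Differences). *We have $\|\Delta_l\|_{L^2}\le3^d2^{-|l|/2}\|T\|_F^2$, and $\sum_l\Delta_l=\|T\|_F^2$ in $L^2$.*

*Proof.* The weights satisfy $\|\omega_\ell\|^2=2^{-\ell}$, and they sum to zero when $\ell\ge1$. Hence, for i.i.d. square-integrable $X_a$ and every $\ell\ge0$,
$$
\mathbb E\Big(\sum_a\omega_\ell(a)X_a\Big)^2\le2^{-\ell}\,\mathbb EX_1^2.
$$
Apply this to each mode in turn, conditioning on the other modes. With Proposition 4.1, we obtain
$$
\mathbb E\Delta_l^2\le2^{-|l|}\,\mathbb E\,T[g_{1,1},\dots,g_{d,1}]^4\le2^{-|l|}\,9^d\|T\|_F^4.
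$$
So the series converges absolutely in $L^2$.

Its partial sum over $\{0,\dots,\ell\}^d$ telescopes to the average of the squared contractions over the grid $[2^\ell]^d$. This average has mean $\|T\|_F^2$. Grid points that differ in every coordinate give independent terms, so its variance is at most $d\,2^{-\ell}9^d\|T\|_F^4$, which tends to zero. ∎

*Proof of Theorem 7.1.* Partition $\mathbb Z_{\ge0}^d$ into rays $\{l^0+t(1,\dots,1):t\in\mathbb Z_{\ge0}\}$ with $\min_pl^0_p=0$. On each ray, $\gamma$ is constant and is at least $\max_pl^0_p/d$. Therefore
$$
\kappa_d:=\sum_{\text{rays}}2^{-\gamma/4}\le\sum_{k\ge0}(k+1)^d2^{-k/(4d)}<\infty.
$$

*Estimation Error.* Along a ray, $2^{-|l|/2}$ decreases by a factor of at least two per step. Its sum over the points outside $\Lambda$ is thus at most $2\cdot2^{-L/2-\gamma/4}$. Lemma 7.2 gives
$$
\big\|\widehat S-\|T\|_F^2\big\|_{L^2}\le2\cdot3^d\kappa_d\,2^{-L/2}\|T\|_F^2.
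$$
Choose $2^L=(8\cdot3^d\kappa_d/\varepsilon)^2$. By Markov's inequality, the failure probability is at most $1/16$.

*Query Count.* To compute $\Delta_l$, leave open a mode with the largest $l_p$. With $\theta=1-1/d$, this takes $2^{|l|-\max_pl_p}=2^{\theta|l|-\gamma(l)}$ products. On $\Lambda$, the count is at most $2^{\theta L-\gamma/2}$, and along a ray it grows by a factor of at least two per step. The total is at most $2\kappa_d2^{\theta L}=O_d(\varepsilon^{-2+2/d})$.

*Running Time.* Every $l\in\Lambda$ has $|l|\le2L$, so only polynomially many inner products are needed. ∎

### 7.2 Query Complexity Lower Bound

**Theorem 7.3** (Frobenius Norm Lower Bound). *Fix $d\ge2$, let $\varepsilon$ be sufficiently small, and let $n\ge\varepsilon^{-2}$. Any adaptive algorithm that estimates $\|T\|_F^2$ to relative error $\varepsilon$ with probability $2/3$ needs $\Omega_d(\varepsilon^{-2+2/d})$ products. If only one fixed mode may be left open, it needs $\Omega_d(\varepsilon^{-2})$.*

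*Proof.* Let $T$ have $N=n^d$ independent standard normal entries. Each product reveals $n$ linear functionals. By Proposition 4.6, after $N/(2n)$ products, $\|T\|_F^2$ is a known number plus a $\chi^2$ variable with at least $N/2$ degrees of freedom. That variable has density $O(N^{-1/2})$.

Since $\|T\|_F^2\le10N$ with probability at least $0.9$, the success probability is at most $0.1+O(\varepsilon\sqrt N)$. Taking $n=\lfloor(c/\varepsilon)^{2/d}\rfloor$ proves the first claim.

For the second, suppose only the first mode may be open. Take $T=e_1\otimes X$, where $X$ has $N=n^{d-1}$ independent standard normal entries and $n=\lfloor(c/\varepsilon)^{2/(d-1)}\rfloor$. Each product now reveals one functional, and the same argument rules out $N/2$ products. ∎

## AI Methodology

This paper was written by an AI system. Its proofs have not been independently reviewed, and it reports no experiments.

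## Appendix A. Lower Bounds for Approximation and the Full Trace

*Proof of Theorem 6.4.* Let $G$, $P$, and $\rho$ be as in Lemma 4.7.

*Approximation.* Take $T=G\otimes e_1^{\otimes(d-2)}$. One two-sided query simulates one product. With probability $1-o(1)$, we have $\|T\|_F\le2n$ and $\|T\|_*\le2n^{3/2}$. After $n/2$ products, Lemma 4.7 shows that, with probability $1-o(1)$, the spectral error is at least $\sqrt n/2$ and the Frobenius error is at least $n/\sqrt8$. Taking $n=\lfloor c/\varepsilon^2\rfloor$ proves item 1.

*One Unobserved Direction.* For the other two items, $T$ will be the symmetric tensor of a degree-$d$ form $f$ built from $x^\top Ax$, where $A$ is a linear combination of $I$ and $G+G^\top$. The gradient of $f$ at a point is determined by that point and $Ax$. By polarization, a product with $T$ is a linear combination of gradients at points in the span of its $d-1$ arguments. Thus $d-1$ two-sided queries simulate one product. The target is a fixed multiple of $\Phi=\mathbb Ef(g)$.

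The convex set
$$
\mathcal G=\{G:\|G\|_{\rm op}\le3\sqrt n,\ |\operatorname{tr}G|\le n/2\}
$$
has probability $1-o(1)$, by [Ver18, Corollary 7.3.3] and Chebyshev's inequality. After at most $n/2$ two-sided queries, write $G=G_1+\xi P/\sqrt\rho$ with $G_1$ orthogonal to $P$. By Lemma 4.7, $\xi$ is standard normal given the transcript and $G_1$.

Suppose that $\partial_\xi\log\Phi\ge\lambda$ on $\mathcal G$. Fix the transcript and $G_1$. The values of $\xi$ for which $G\in\mathcal G$ and the output has relative error at most $\varepsilon$ lie in an interval of length at most
$$
\lambda^{-1}\log\frac{1+\varepsilon}{1-\varepsilon}\le3\varepsilon/\lambda.
$$
An algorithm that succeeds with probability $2/3$ on all these instances must therefore have $\lambda\le C\varepsilon$.

*Moment Tensors.* Let $A=I+(G+G^\top)/(12\sqrt n)$ and $f(x)=(x^\top Ax)^{d/2}$. On $\mathcal G$, we have $\frac12I\preceq A\preceq\frac32I$. Then $T$ is a positive multiple of $\mathbb Ev^{\otimes d}$ for $v\sim\mathcal N(0,A)$, so it is a moment tensor. We have $\Phi\le C_d\,\mathbb E\|g\|^d$ and
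$$
\partial_\xi\Phi=\frac{d}{12\sqrt{n\rho}}\,\mathbb E\big[(g^\top Ag)^{d/2-1}g^\top Pg\big]\ge\frac{c_d}{\sqrt{n\rho}}\cdot\frac\rho n\,\mathbb E\|g\|^d.
$$
So we may take $\lambda=c_d/n$. For $n=\lfloor c_d'/\varepsilon\rfloor$ with $c_d'$ small, this contradicts $\lambda\le C\varepsilon$. Hence more than $n/(2d)$ products are needed, which proves item 2.

*Nonnegative Forms.* Let $A=I+(G+G^\top)/2$ and $f(x,z)=(x^\top Ax)^2z^{d-4}$, where $z$ is one extra variable. This form is a square. Its Gaussian mean is a fixed multiple of
$$
\Psi=(\operatorname{tr}A)^2+2\|A\|_F^2.
$$
On $\mathcal G$, we have $n/2\le\operatorname{tr}A\le3n/2$ and $\|A\|_{\rm op}\le4\sqrt n$. Hence $\Psi=O(n^2)$ and
$$
\partial_\xi\Psi=2\sqrt\rho\operatorname{tr}A+\frac{4\langle A,P\rangle}{\sqrt\rho}\ge\sqrt\rho\,(n-16\sqrt n).
$$
For large $n$, we may take $\lambda=c/\sqrt n$. Choosing $n=\lfloor c'/\varepsilon^2\rfloor$ with $c'$ small proves item 3. ∎
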